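\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{hyperref,amsthm,amssymb,enumitem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{situation}[equation]{}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\mathbb}{\mathbf}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HDR}{\mathrm{H}_{\mathrm{DR}}}
\newcommand{\HHK}{\mathrm{H}_{\mathrm{HK}}}
\newcommand{\Hrig}{\mathrm{H}_{\mathrm{rig}}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Zpx}{\mathbb{Z}_p^{\times}}

\title[Exponential twists at all primes]{\(p\)-adic Hodge theory of exponentially twisted de~Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

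\begin{abstract}
We equip the exponentially twisted de~Rham cohomology of a smooth quasi-projective variety over a \(p\)-adic field with a Frobenius and a monodromy operator, with no assumption on the reduction. We prove that the resulting \((\varphi,N)\)-module, which has cyclotomic coefficients, is weakly admissible for the irregular Hodge filtration.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{situation}\label{sit:intro}
\textbf{Frobenius on de~Rham cohomology.}
Let \(X\) be a smooth quasi-projective variety over a finite extension \(K\) of \(\mathbb{Q}_p\). However badly \(X\) reduces, its de~Rham cohomology has three properties.
\begin{enumerate}[wide]
\item It underlies a \((\varphi,N)\)-module, the Hyodo--Kato cohomology of \(X\).
\item It comes from a potentially semistable Galois representation.
\item Its Hodge filtration is weakly admissible. In particular the Newton polygon lies above the Hodge polygon.
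\end{enumerate}

Now let \(f\) be a regular function on \(X\), and put \(\nabla_f=\dd+\dd f\). The group \(\HDR^i(X,\nabla_f)\) is the de~Rham realization of an exponential motive~\cite{FJ}. As \(\nabla_f\) is irregular, the classical theory does not apply to it. Deligne~\cite{De2} and Yu~\cite{Yu} gave it a Hodge filtration indexed by rational numbers, and Deligne suggested that this filtration should control the \(p\)-adic valuations of Frobenius eigenvalues.

A Frobenius is available at good primes. Let \(\pi^{p-1}=-p\). Li and Zhang~\cite{LZ} identify \(\HDR^i(X,\nabla_{\pi f})\) with the rigid cohomology of the Dwork isocrystal \(f^*\mathcal{L}_\pi\), provided that \((X,f)\) has a compactification with suitably good reduction and the pole orders of \(f\) are prime to \(p\). At other primes rigid cohomology can have the wrong size. For \(f=x^p\) on the line it vanishes, while \(\HDR^1\) has dimension \(p-1\).
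\end{situation}

We prove the analogues of all three properties, for every \((X,f)\) and every \(p\). The statements use the following notation.
\begin{itemize}[wide]
\item \(C\) is the completion of \(\overline{K}\), and \(v(p)=1\). Inside \(C\) we put \(L_0=W(\overline{\mathbb{F}}_p)[1/p]\), \(L_n=L_0(\mu_{p^n})\) and \(L=\bigcup L_n\).
\item \(\sigma\) is the automorphism of \(L\) that extends the Frobenius of \(L_0\) and fixes \(\mu_{p^\infty}\). For \(a\in\Zpx\), the element \(\tau_a\in\operatorname{Gal}(L/L_0)\) acts on \(\mu_{p^\infty}\) by \(\zeta\mapsto\zeta^a\).
\item A \emph{\((\varphi,N)\)-module} over \(L\) or \(L_n\) is a finite dimensional vector space \(M\) with a \(\sigma\)-semilinear bijection \(\varphi\) and a linear map \(N\) such that \(N\varphi=p\varphi N\). We put \(t_N(M)=v(\det\varphi)\) and \(M_a=M\otimes_{\tau_a}C\).
\item For a filtered vector space, \(t_H\) is the sum of the jumps, counted with multiplicity.
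\item \(Y_n\subset X\times\mathbb{G}_{\mathrm m}\) is the smooth variety
\[
y^{p^n}(1-p^nf)=1 .
\]
An element \(\zeta\in\mu_{p^n}\) acts on it by \(\zeta^*y=\zeta y\).
\end{itemize}

\begin{theorem}\label{thm:HK}
For every \(i\) there is a \((\varphi,N)\)-module \(\HHK^i(X,f)\) over \(L\), with a semilinear action of \(\operatorname{Gal}(\overline{K}/K)\) commuting with \(\varphi\) and \(N\), and there are Galois equivariant isomorphisms
\[
\iota_a\colon \HHK^i(X,f)_a\xrightarrow{\ \sim\ }\HDR^i(X_C,\nabla_{af})\qquad(a\in\Zpx).
\]
They have the following properties.
\begin{enumerate}[wide]
\item They are functorial in \((X,f)\) and satisfy the K\"unneth formula.
\item For all large \(n\), \(\HHK^i(X,f)\) is isomorphic to the direct summand of
\[
D_{\mathrm{pst}}\bigl(\mathrm{H}^i_{\text{\rm\'et}}(Y_{n,\overline{K}},\mathbb{Q}_p)\bigr)\otimes_{\mathbb{Q}_p^{\mathrm{nr}}}L
\]
on which \(\zeta^*=\zeta\) for all \(\zeta\in\mu_{p^n}\). In particular \(\HHK^i(X,0)\) is the usual Hyodo--Kato cohomology, tensored with \(L\).
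\item Suppose that \(\pi\in K\) and that \((X,f)\) extends to a smooth quasi-projective \(\mathcal{O}_K\)-scheme \(\mathfrak{X}\) with special fiber \(X_0\). There is a Frobenius equivariant map
\[
\mathrm{sp}\colon \HHK^i(X,\pi f)\to \Hrig^i(X_0,f^*\mathcal{L}_\pi)\otimes L ,
\]
which the Hyodo--Kato isomorphisms turn into the restriction map studied in~\cite{LZ}. So it is bijective whenever their comparison theorem applies. If \(\mathfrak{X}\) is affine of pure relative dimension \(i\), it is surjective.
\end{enumerate}
\end{theorem}

Through \(\iota_a\), the irregular Hodge filtration of \((X,af)\) induces a filtration on \(M'_a\) for each submodule \(M'\) of \(\HHK^i(X,f)\). For a module with coefficients in \(\mathbb{Q}_p(\mu_{p^n})\), Fontaine's weak admissibility compares \(t_N\) with the average of \(t_H\) over the embeddings of the coefficient field. Our coefficient field is \(\mathbb{Q}_p(\mu_{p^\infty})\), so the average is an integral for the Haar probability measure on \(\Zpx\).

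\begin{theorem}\label{thm:wa}
The module \(M=\HHK^i(X,f)\) is weakly admissible. That is, let \(M'\subset M\) be an \(L\)-subspace stable under \(\varphi\) and \(N\). Then \(a\mapsto t_H(M'_a)\) agrees with a locally constant function outside a finite set, and
\[
\int_{\Zpx}t_H(M'_a)\,\dd a\ \le\ t_N(M'),
\]
with equality when \(M'=M\).
\end{theorem}

Let \(w_1\le w_2\le\cdots\) be the jumps of the irregular Hodge filtration on \(\HDR^i(X,\nabla_f)\). The \emph{irregular Hodge polygon} has these numbers as its slopes.

\begin{corollary}\label{cor:NH}
\begin{enumerate}[wide]
\item The Newton polygon of \(\HHK^i(X,f)\) lies on or above the irregular Hodge polygon, and has the same endpoints.
\item If a submodule \(M'\) of rank \(k\) has \(t_N(M')=w_1+\dots+w_k\), and \(w_k<w_{k+1}\), then \(\HDR^i(X_C,\nabla_{af})=M'_a\oplus F^{w_{k+1}}\) for all but finitely many \(a\).
\item In the setting of Theorem~\ref{thm:HK}(3), the Newton polygon of \(\Hrig^i(X_0,f^*\mathcal{L}_\pi)\) lies on or above the irregular Hodge polygon of \((X,f)\) whenever \(\mathrm{sp}\) is surjective. For affine \(\mathfrak{X}\) this holds in top degree, with no condition at infinity.
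\end{enumerate}
\end{corollary}

Katz~\cite[Theorem~5.4.1]{Katz} proved purity at good primes in the ``standard situation'' of~\cite{LZ}. When the ambient variety is a projective space, we extend this to all primes, in the form of the weight-monodromy property (Proposition~\ref{prop:purity}).

\begin{example}[The average is necessary]\label{ex:xp}
Let \(X=\mathbb{A}^1\), \(f=x^p\) and \(\mu_p\subset K\). Then \(\HDR^1(X,\nabla_{af})\) has the basis \(x^j\dd x/x\), \(0<j<p\), with Hodge jumps \(1-j/p\). The automorphisms \(x\mapsto\zeta x\) split \(\HHK^1(X,f)\) into submodules \(M[k]\) of rank one, on which they act by \(\zeta^k\). The line \(M[k]_a\) is spanned by \(x^j\dd x/x\) with \(j\equiv ak \bmod p\), so its jump has average \(1/2\). By Theorem~\ref{thm:wa} all slopes equal \(1/2\). If \(p>2\), the inequality \(t_H(M[k]_a)\le t_N(M[k])\) therefore fails for half of the \(a\).
\end{example}

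\begin{situation}
\textbf{Earlier results.}
\begin{enumerate}[wide]
\item[(a)] \textit{Comparison theorems.}
The comparison of algebraic and \(p\)-adic analytic twisted de~Rham cohomology is due to Andr\'e and Baldassarri~\cite{AB}. The comparison with rigid cohomology at good primes is~\cite{LZ}. For \(f=0\), Theorems~\ref{thm:HK} and~\ref{thm:wa} are part of the Fontaine--Jannsen conjecture, now a theorem, which we use in Beilinson's form~\cite{Bei}. We know of no earlier construction of a Frobenius on twisted de~Rham cohomology for arbitrary reduction.

\item[(b)] \textit{Slope estimates.}
Hodge bounds for exponential sums were proved by Adolphson and Sperber~\cite{AS} on tori and by Kramer-Miller~\cite{KM} on curves. See also Qin and Xu~\cite{QX} for hypergeometric sums. P.~Liu~\cite{Liu} has conjectured weak admissibility without averaging for certain nondegenerate functions, and proved it under additional assumptions. We do not prove that conjecture. Example~\ref{ex:xp} shows that a statement of that form cannot hold at all primes.
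\end{enumerate}
\end{situation}

\begin{situation}
\textbf{About the proof.}
Where \(f\) is bounded, \(\mathrm{e}^f\) is a \(p^n\)-th root of the convergent function \(\exp(p^nf)\), so it lives on a finite \'etale cover. This is the observation behind Ramero's \(\ell\)-adic exponential sheaf~\cite{Ram}. We apply to these covers the Hyodo--Kato theory of Colmez and Nizio\l~\cite{CN1,CN2}.

The classical confluence \((1-hf)^{-1/h}\to\mathrm{e}^f\), with \(h=p^n\), identifies such a cover with an open subset of the algebraic variety \(Y_n\). For \(n=1\) this is the degeneration of Kummer covers to Artin--Schreier covers~\cite{SOS}. Section~\ref{sec:infinity} shows that the rest of \(Y_n\) contributes nothing, and Section~\ref{sec:HK} deduces Theorem~\ref{thm:HK}.

Weak admissibility is an open condition, so it does not pass formally from \(Y_n\) to the limit. We show instead that a class in the Hodge filtration of \(Y_n\) lies in the linear span of classes in the irregular Hodge filtrations of the \(\nabla_{af}\), for \(a\) in a small disk. This is a \(p\)-adic version of Euler's integral for \((1-hf)^{-s}\). It uses a complex closely related to the Kontsevich bundles of~\cite{SY}. Numerical relations between classical and irregular Hodge filtrations are studied in~\cite{SY,QZ}. Sections~\ref{sec:hodge} and~\ref{sec:wa} carry this out. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:ladic} treats \(\ell\)-adic cohomology.
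\end{situation}

\section{Acyclicity at infinity}\label{sec:infinity}

\begin{situation}\label{sit:notation}
\textbf{Notation.} In this section all spaces are over \(C\).
\begin{itemize}[wide]
\item Fix a smooth projective compactification \(\Xb\) of \(X\) such that \(D=\Xb\setminus X\) has strict normal crossings and \(f\) extends to \(\Xb\to\mathbb{P}^1\). Put \(P=f^*(\infty)\) and \(d=\dim X\).
\item For \(0<R\le\infty\), let \(X_{<R}\subset X^{\mathrm{an}}\) and \(\Xb_{<R}\subset\Xb^{\mathrm{an}}\) be the loci where \(|f|<R\). For \(r\in|C^\times|\) define \(\Xb_{\le r}\), \(\Xb_{=r}\) and \(\Xb_{\ge r}\) in the same way. The last one contains \(P\).
\item The letter \(h\) denotes either \(0\) or a power \(p^n\) with \(n\ge1\). Put \(u=1-hf\), and let \(Z\subset\Xb\) be the zero scheme of \(u\). It is empty if \(h=0\).
\item The letter \(a\) denotes an element of \(\Zpx\), which is a positive integer if \(h\ne0\). Put
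\[
\nabla_{a,h}=\dd+a\,\dd f/u .
\]
\end{itemize}
Thus \(\nabla_{a,0}=\nabla_{af}\). For \(h=p^n\), the map \(Y_n\to X\setminus Z\) is finite \'etale, and \(\dd y/y=\dd f/u\). So \(\omega\mapsto y^a\omega\) identifies the de~Rham complex of \(\nabla_{a,h}\) with the part of the de~Rham complex of \(Y_n\) on which \(\zeta^*=\zeta^a\).
\end{situation}

\begin{lemma}\label{lem:acyclic}
There is a number \(R_0\) with the following property. If \(r>R_0\) and \(|h|r\le1\), then \(D+Z\) has strict normal crossings, and the analytification of
\[
\mathcal{K}=\bigl(\Omega^\bullet_{\Xb}(\log D)(*(P+Z)),\ \nabla_{a,h}\bigr)
\]
has zero hypercohomology on \(\Xb_{\ge r}\) and on \(\Xb_{=r}\).
\end{lemma}

\begin{proof}
Put \(x=1/f\). The section \(\dd x/x\) of \(\Omega^1(\log D)\) has nonzero residues along \(P\), so it vanishes nowhere on \(P\). By properness it vanishes nowhere on \(\Xb_{\ge r_0}\), for some \(r_0\). This gives the assertion on \(D+Z\) when \(r>r_0\).

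The sheaf \(\Omega^1(\log D)\) is locally generated by closed forms. So we can cover \(\Xb_{\ge r_0}\) by finitely many affinoids on which it has a basis of closed forms whose first member is \(\dd x/x\). Let \(V=\operatorname{Sp}A\) be an intersection of some of these affinoids, with such a basis. Let \(\xi\) be the first vector field of the dual basis. Then \(\xi x=x\), and the Lie derivative along \(\xi\) kills the basis forms. Choose \(c\ge1\) bounding the norm of \(\xi\) on each of the finitely many Banach algebras \(A\). Put \(R_0=\max(r_0,c)\).

By \v{C}ech theory it suffices to treat \(V\cap\Xb_{\ge r}\) and \(V\cap\Xb_{=r}\). Their rings are
\[
A'=A\langle t\rangle/(x-\gamma t)\quad\text{and}\quad A'=A\langle t,t^{-1}\rangle/(x-\gamma t),\qquad|\gamma|=1/r .
\]
We have \(\xi t=t\). For the residue norm on \(A'\), the operator \(\xi\) therefore has norm at most \(c\), and \(x\) and \(x-h\) have norm at most \(1/r\).

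Let \(i_\xi\) be contraction with \(\xi\). By Cartan's formula, \(\nabla_{a,h}i_\xi+i_\xi\nabla_{a,h}\) acts on the coefficients of a form by \(\xi-a/(x-h)\). A complex with a null-homotopic automorphism is acyclic. So we need only show that \((x-h)\xi-a\) is bijective on \(A'[1/x,1/(x-h)]\). On the submodule \(x^{-j}(x-h)^{-k}A'\cong A'\) this operator becomes
\[
\bigl((x-h)\xi-j(x-h)-kx\bigr)-a .
\]
The bracket has norm at most \(c/r<1=|a|\). The geometric series gives the inverse.
\end{proof}

\begin{proposition}\label{prop:restriction}
Let \(R_0<R\le\infty\), and assume that \(h=0\) or \(|h|R<1\). Then the restriction map
\[
\HDR^i(X\setminus Z,\nabla_{a,h})\to\HDR^i(X_{<R},\nabla_{a,h})
\]
from algebraic to analytic cohomology is bijective.
\end{proposition}

\begin{proof}
The connection has no pole outside \(P+Z\). By the usual filtration by pole order~\cite[\S2]{EV}, the complex \(\mathcal{K}\) computes the source. By GAGA, so does its analytification on \(\Xb^{\mathrm{an}}\).

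For \(R_0<r<R\), cover \(\Xb^{\mathrm{an}}\) by \(\Xb_{\le r}\) and \(\Xb_{\ge r}\). Lemma~\ref{lem:acyclic} and the Mayer--Vietoris sequence give \(\mathbb{H}^i(\Xb^{\mathrm{an}},\mathcal{K})=\mathbb{H}^i(\Xb_{\le r},\mathcal{K})\). Letting \(r\) tend to \(R\), we get \(\mathbb{H}^i(\Xb^{\mathrm{an}},\mathcal{K})=\mathbb{H}^i(\Xb_{<R},\mathcal{K})\).

On a smooth rigid space, the logarithmic de~Rham complex of a strict normal crossings divisor computes the de~Rham cohomology of the complement (Kiehl~\cite[Theorem~2.3]{Ki}, and again the filtration by pole order). Locally on \(\Xb_{<R}\), our connection is a direct summand of the direct image of the trivial connection along a finite \'etale cover. This is the cover \(y^hu=1\) if \(h\ne0\), and the cover of Paragraph~\ref{sit:cover} if \(h=0\). Hence \(\mathbb{H}^i(\Xb_{<R},\mathcal{K})=\HDR^i(X_{<R},\nabla_{a,h})\).
\end{proof}

The case \(h=0\), \(R=\infty\) is the comparison theorem of~\cite{AB}, also proved in~\cite{LZ}.

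\section{Hyodo--Kato cohomology associated with a regular function}\label{sec:HK}

\begin{situation}\label{sit:facts}
\textbf{The untwisted theory.}
We use the following results. Coefficients are extended to \(L_0\), and the logarithm is normalized by \(\log p=0\).
\begin{enumerate}[wide]
\item[(a)] A smooth, separated, quasi-compact dagger variety \(U\) over \(K\) has Hyodo--Kato cohomology groups \(\HHK^i(U)\). They are \((\varphi,N)\)-modules over \(L_0\) with a Galois action, and come with isomorphisms \(\iota\colon\HHK^i(U)\otimes C\cong\HDR^i(U_C)\). These data are functorial in \(U_C\) and compatible with products. See \cite[Theorem~1.1]{CN1}, \cite[\S4]{CN2} and~\cite{BGV}.
\item[(b)] If \(U\) is the generic fiber of a smooth weak formal scheme with special fiber \(U_0\), then functorially \(\HHK^i(U)=\Hrig^i(U_0)\otimes L_0\), with \(N=0\) \cite[\S5]{CN1}.
\item[(c)] For a smooth algebraic variety \(Y\) over \(K\), Beilinson's group \(\HHK^i(Y)\) equals \(D_{\mathrm{pst}}(\mathrm{H}^i_{\text{\rm\'et}}(Y_{\overline{K}},\mathbb{Q}_p))\otimes L_0\), compatibly with Deligne's Hodge filtration on \(\HDR^i(Y_C)\)~\cite{Bei}. So it is weakly admissible: every quotient \((\varphi,N)\)-module \(Q\) over \(L_0\) satisfies \(t_N(Q)\le t_H(Q\otimes C)\), with equality for direct summands. This is~\cite[\S5.4]{Fon}, applied over a finite extension of \(L_0\).
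\item[(d)] For a quasi-compact open dagger subvariety \(U\subset Y^{\mathrm{an}}\) there is a natural restriction map \(\HHK^i(Y)\to\HHK^i(U)\), compatible with all these structures and with \(\iota\) \cite[Theorem~1.4]{Shao}.
\end{enumerate}
The spaces \(X_{<R}\) are partially proper. They have a canonical dagger structure, and their de~Rham cohomology is the same for the dagger and the rigid structure~\cite{GK}.
\end{situation}

\begin{situation}\label{sit:cover}
\textbf{The exponential cover.}
Put \(\rho=|p|^{1/(p-1)}\). Let \(U\subset X^{\mathrm{an}}\) be a quasi-compact open dagger subvariety defined over \(K\). Choose \(n\ge1\) with \(|p^nf|<\rho\) on \(U\), and let \(U^{(n)}\to U\) be the \(\mu_{p^n}\)-torsor
\[
y^{p^n}=\exp(p^nf).
\]
On it \(\dd y=y\,\dd f\). Define
\[
M^{(n)}(U)=\{x\in\HHK^i(U^{(n)})\otimes_{L_0}L_n:\ \zeta^*x=\zeta x\text{ for all }\zeta\in\mu_{p^n}\}.
\]
This space is stable under \(N\otimes1\), and under \(\varphi\otimes\sigma\) because \(\sigma\) fixes \(\mu_{p^n}\). It is stable under the diagonal Galois action, because \(g\zeta^*g^{-1}=(g\zeta)^*\).

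The map \(\iota\) identifies \(M^{(n)}(U)_a\) with the part of \(\HDR^i(U^{(n)}_C)\) on which \(\zeta^*=\zeta^a\). Choose an integer \(b\equiv a\bmod p^n\). The map
\begin{equation}\label{eq:eaf}
\omega\mapsto y^b\exp((a-b)f)\,\omega
\end{equation}
is independent of \(b\). It identifies the de~Rham complex of \(\nabla_{af}\) with the same part of the de~Rham complex of \(U^{(n)}_C\). We obtain
\[
\iota_a\colon M^{(n)}(U)_a\cong\HDR^i(U_C,\nabla_{af}).
\]

The space \(U_C^{(n+1)}\) is the disjoint union of \(p\) translates of \(U_C^{(n)}\). So restriction gives \(M^{(n+1)}(U)\cong M^{(n)}(U)\otimes L_{n+1}\), compatibly with the \(\iota_a\). Thus \(M(U)=M^{(n)}(U)\otimes L\) does not depend on \(n\).
\end{situation}

\begin{definition}
For \(R_0<R\le\infty\), put \(M(X_{<R})=\varprojlim_{U\subset X_{<R}}M(U)\). If \(|p^n|R<\rho\), define \(M^{(n)}(X_{<R})\) in the same way. Finally put
\[
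\HHK^i(X,f)=M(X_{<\infty}).
\]
\end{definition}

\begin{lemma}\label{lem:limit}
The module \(M(X_{<R})\) is finite dimensional, and \(\iota_a\) identifies \(M(X_{<R})_a\) with \(\HDR^i(X_C,\nabla_{af})\). The restriction map \(\HHK^i(X,f)\to M(X_{<R})\) is bijective. If \(|p^n|R<\rho\), then \(M(X_{<R})=M^{(n)}(X_{<R})\otimes L\).
\end{lemma}

\begin{proof}
Exhaust \(X_{<R}\) by an increasing sequence of \(U\)'s. An inverse sequence of finite dimensional spaces satisfies the Mittag-Leffler condition. Hence \(\varprojlim M(U)_a=\HDR^i(X_{<R},\nabla_{af})\). By Proposition~\ref{prop:restriction} this is the finite dimensional space \(\HDR^i(X_C,\nabla_{af})\).

Replace each \(M(U)\) by the stable image of the later terms. This does not change the limit, and it commutes with extension of scalars. The transition maps become surjective, and the dimensions are bounded by what we just saw. So the new sequence is eventually constant, and its limit commutes with extension of scalars. The same holds for the \(M^{(n)}(U)\). All the assertions follow.
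\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HK}]
Lemma~\ref{lem:limit} provides the module and the isomorphisms \(\iota_a\).

(1) Functoriality is clear from the construction. Given \((X,f)\) and \((X',f')\), consider
\[
U^{(n)}\times U'^{(n)}\to(U\times U')^{(n)},\qquad(y,y')\mapsto yy' ,
\]
where the target is formed with the function \(f+f'\). Pullback identifies \(M^{(n)}(U\times U')\) with the part of the cohomology of the source on which \((\zeta,\zeta')\) acts by \(\zeta\zeta'\), as one sees in de~Rham cohomology. The exterior product thus gives a map
\[
\HHK^\bullet(X,f)\otimes_L\HHK^\bullet(X',f')\to\HHK^\bullet(X\times X',f+f')
\]
of \((\varphi,N)\)-modules. By~\eqref{eq:eaf}, each \(\iota_a\) turns it into the K\"unneth isomorphism of twisted de~Rham cohomology.

(2) Fix a finite \(R>R_0\) and let \(h=p^n\). As \(n\) grows, the series \(\sum_{k\ge2}h^{k-1}t^k/k\) tends to \(0\) uniformly on \(|t|\le R\). So for large \(n\) its exponential
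\begin{equation}\label{eq:epsilon}
\varepsilon_h(t)=(1-ht)^{-1/h}\,\mathrm{e}^{-t}\in\mathbb{Q}[\![t]\!]
\end{equation}
is an invertible analytic function on that disk, and \(\varepsilon_h(t)^h\exp(ht)=(1-ht)^{-1}\). For \(U\subset X_{<R}\), the map \(y\mapsto\varepsilon_h(f)y\) then identifies \(U^{(n)}\) with the preimage of \(U\) in \(Y_n^{\mathrm{an}}\). It is equivariant and defined over \(K\). By~\ref{sit:facts}(d) we obtain a map
\begin{equation}\label{eq:kummer}
\{x\in\HHK^i(Y_n)\otimes_{L_0}L_n:\zeta^*x=\zeta x\}\to M^{(n)}(X_{<R}).
\end{equation}
For a positive integer \(a\) prime to \(p\), its base change by \(\tau_a\) is the restriction map of Proposition~\ref{prop:restriction}, followed by multiplication by \(\varepsilon_h(f)^a\). So~\eqref{eq:kummer} is bijective. Now use~\ref{sit:facts}(c).

(3) Let \(U\subset X^{\mathrm{an}}\) be the generic fiber of the weak completion of \(\mathfrak{X}\). For the function \(\pi f\) on \(U\) we can take \(n=1\). Dwork's series \(\theta(t)=\exp(\pi(t^p-t))\) has radius of convergence greater than \(1\). It satisfies \(\theta(t)^p=\exp(p\pi(t^p-t))\) and \(\theta(t)\equiv1-\pi t\bmod\pi^2\). Hence \(y=\theta(t)\) maps the Artin--Schreier cover \(t^p-t=f\) of \(U\) to \(U^{(1)}\). By the congruence this map is injective on fibers, so it is an isomorphism.

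The Artin--Schreier cover has a smooth weak formal model. The Dwork \(F\)-isocrystal is the summand generated by \(\theta(t)\) in the direct image of the constant one~\cite[\S1]{Ber}. So~\ref{sit:facts}(b) gives
\[
M(U)=\Hrig^i(X_0/K_1,f^*\mathcal{L}_\pi)\otimes_{K_1}L ,
\]
where \(K_1\) is obtained by adjoining \(\pi\) to the maximal unramified subfield of \(K\). Define \(\mathrm{sp}\) to be the projection to \(M(U)\). Under \(\iota_1\) it becomes the restriction map \(\HDR^i(X_C,\nabla_{\pi f})\to\HDR^i(U_C,\nabla_{\pi f})\).

Suppose that \(\mathfrak{X}\) is affine of pure relative dimension \(i\). Then all \(i\)-forms are closed, and the algebraic ones are dense in \(\Omega^i(U)\). The de~Rham cohomology of the dagger affinoid \(U^{(1)}\) is finite dimensional and Hausdorff, so the same is true of its summand \(\HDR^i(U,\nabla_{\pi f})\). Hence the restriction map is surjective.
\end{proof}

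\section{Hodge filtrations}\label{sec:hodge}

This section is algebraic. We work over \(C\), with the notation of Paragraph~\ref{sit:notation}, and assume \(|h|R_0<1\).

\begin{situation}\label{sit:irregular}
\textbf{The irregular Hodge filtration.}
Write a real number \(w\) as \(w=q-\alpha\), with \(q\in\mathbb{Z}\) and \(0\le\alpha<1\). Let \(F^w_{a,h}\) be the complex on \(\Xb\) with differential \(\nabla_{a,h}\) whose term in degree \(j\) is
\[
u^{q-j}\,\Omega^j(\log D)(\lfloor(j-w)P\rfloor)\quad\text{if }j\ge q,
\]
and is zero if \(j<q\). For \(h=0\) this is Yu's complex~\cite{Yu}. We use two theorems about it.
\begin{enumerate}[wide]
\item[(a)] (Esnault--Sabbah--Yu \cite[Theorem~1.2.2]{ESY}.) The map \(\mathbb{H}^i(F^w_{a,0})\to\HDR^i(X,\nabla_{af})\) is injective. Its image is by definition the step \(F^w\) of the irregular Hodge filtration. It does not depend on \(\Xb\), and it is the whole space for \(w\le0\).
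\item[(b)] (Chen--Yu \cite[Theorem~1]{CY}.) The K\"unneth isomorphism identifies the irregular Hodge filtration of \((X\times X',f+f')\) with the tensor product filtration.
\end{enumerate}
The differential of \(F^w_{a,0}/F^{w+1}_{a,0}\) is \(a\,\dd f\wedge\), and rescaling the terms removes \(a\). By (a), the jumps \(w_1\le w_2\le\cdots\) therefore do not depend on \(a\).
\end{situation}

\begin{lemma}\label{lem:kummer-hodge}
Let \(h=p^n\), \(0<a<h\) and \(\alpha=a/h\). Then
\[
\mathbb{H}^i(F^{q-\alpha}_{a,h})\to\HDR^i(X\setminus Z,\nabla_{a,h})\subset\HDR^i(Y_n)
\]
is injective. Its image is the part of \(F^q\HDR^i(Y_n)\) on which \(\zeta^*=\zeta^a\).
\end{lemma}

\begin{proof}
The divisor of \(y^a\) is the pullback of \(\alpha(P-Z)\). So, for a rational function \(g\) on \(\Xb\), the function \(gy^a\) is regular on the normalization of \(\Xb\) in \(Y_n\) exactly where \(g\) is a section of \(\mathcal{O}(\lfloor\alpha P\rfloor-Z)\). By the description of logarithmic forms on cyclic covers~\cite[\S3]{EV} and Deligne's degeneration theorem~\cite{De1}, the assertion holds for the complex
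\begin{equation}\label{eq:log}
\bigl(\Omega^{\ge q}(\log(D+Z))(\lfloor\alpha P\rfloor-Z),\ \nabla_{a,h}\bigr)
\end{equation}
in place of \(F^{q-\alpha}_{a,h}\).

Put \(\mathcal{M}^j=\Omega^j(\log D)(\lfloor\alpha P\rfloor)\). The divisor of \(u\) is \(Z-P\), so \(F^{q-\alpha}_{a,h}\) has terms \(\mathcal{M}^j((j-q)Z)\), and it contains~\eqref{eq:log}. Its quotient by \(F^{q+1-\alpha}_{a,h}\) is
\[
\mathcal{M}^q\to\mathcal{M}^{q+1}(Z)|_Z\to\mathcal{M}^{q+2}(2Z)|_Z\to\cdots,
\]
with differentials \((a+kh)u^{-1}\dd f\wedge\) for \(k=0,1,\dots\). The section \(\dd f\) of \(\Omega^1(\log D)\) vanishes nowhere on \(Z\), so its Koszul complex is exact there. Hence this quotient is a resolution of \(\Omega^q(\log(D+Z))(\lfloor\alpha P\rfloor-Z)\). By descending induction on \(q\), the inclusion of~\eqref{eq:log} is a quasi-isomorphism.
\end{proof}

\begin{situation}\label{sit:rees}
\textbf{A complex mapping to both filtrations.}
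Let \(\lambda\) be a variable, and let \(w=q-\alpha\) be arbitrary. Let \(\mathcal{R}^w\) be the complex with differential \(\dd+\lambda\,\dd f\) whose term in degree \(j\) is
\[
\bigoplus_{0\le k\le j-q}\lambda^k\,\Omega^j(\log D)(\lfloor(k+\alpha)P\rfloor).
\]
Its hypercohomology is finite dimensional. It is zero for \(w>d\), and only finitely many different complexes occur for \(w>-1\).

The inclusion, multiplication by \(\lambda\), and \(\lambda(\partial_\lambda+f)\) are maps of complexes \(\mathcal{R}^{w+1}\to\mathcal{R}^w\). Put \(T_{a,h}=\lambda-a-h\lambda(\partial_\lambda+f)\), so that
\begin{equation}\label{eq:T}
T_{a,h}(\lambda^k\omega)=\lambda^{k+1}u\,\omega-(a+kh)\lambda^k\omega .
\end{equation}
Define \(\mathrm{ev}_{a,h}\colon\mathcal{R}^w\to F^w_{a,h}\) by
\[
\mathrm{ev}_{a,h}(\lambda^k\omega)=a(a+h)\cdots(a+(k-1)h)\,u^{-k}\omega .
\]
It is a map of complexes, since \(\nabla_{a,h}(u^{-k}\omega)=u^{-k}\dd\omega+(a+kh)u^{-k-1}\dd f\wedge\omega\). For \(h=0\) it is evaluation at \(\lambda=a\).
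\end{situation}

\begin{lemma}\label{lem:exact}
The sequence \(0\to\mathcal{R}^{w+1}\xrightarrow{T_{a,h}}\mathcal{R}^w\xrightarrow{\mathrm{ev}_{a,h}}F^w_{a,h}\to0\) is exact.
\end{lemma}

\begin{proof}
The composite vanishes by~\eqref{eq:T}. The numbers \(a+kh\) are nonzero. Looking at the lowest power of \(\lambda\) shows that \(T_{a,h}\) is injective. Modulo its image, every section in degree \(j\) is congruent to a section of the summand \(k=j-q\). That summand is mapped isomorphically onto the term of \(F^w_{a,h}\).
\end{proof}

\begin{proposition}\label{prop:surjective}
There is a polynomial \(\Delta\) in two variables over \(C\), with \(\Delta(\,\cdot\,,0)\ne0\), which has the following property. If \(\Delta(a,h)\ne0\) and \(w>-1\), then
\[
\mathrm{ev}_{a,h}\colon\mathbb{H}^i(\mathcal{R}^w)\to\mathbb{H}^i(F^w_{a,h})
\]
is surjective, and its target has the same dimension as \(F^w\HDR^i(X,\nabla_f)\).
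\end{proposition}

\begin{proof}
Write \(W^w=\mathbb{H}^\bullet(\mathcal{R}^w)\). Fix \(\alpha\), and let \(W\) be the colimit of the \(W^{q-\alpha}\) as \(q\to-\infty\). This is a \(C[\lambda]\)-module of countable dimension. Since \(\Zpx\) is uncountable, there is an \(a\) such that \(\lambda-a\) is injective on \(W\).

We claim that \(W^w\to W\) is injective for all \(w=q-\alpha\). We argue by descending induction on \(q\). Suppose that \(x\in W^w\) dies in \(W\). Then \(\mathrm{ev}_{a,0}(x)\) dies in \(\HDR^\bullet(X,\nabla_{af})\), so it is zero by~\ref{sit:irregular}(a). By Lemma~\ref{lem:exact}, \(x=(\lambda-a)x'\) with \(x'\in W^{w+1}\). By the choice of \(a\), the class \(x'\) dies in \(W\). So \(x'=0\), and the claim follows.

Consequently \(T_{a,0}\colon W^{w+1}\to W^w\) is injective for this \(a\). The entries of the matrix of \(T_{a,h}\) are affine functions of \((a,h)\). So one of its maximal minors is a polynomial that does not vanish identically on \(h=0\). Let \(\Delta\) be the product of such minors, over the finitely many complexes with \(w>-1\).

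If \(\Delta(a,h)\ne0\), the long exact sequence of Lemma~\ref{lem:exact} breaks into short exact sequences. This gives surjectivity. It also shows that \(\dim\mathbb{H}^i(F^w_{a,h})\) is the same for all such \((a,h)\), including those with \(h=0\).
\end{proof}

\section{Weak admissibility}\label{sec:wa}

\begin{situation}\label{sit:disk}
Let \(M=\HHK^i(X,f)\). Fix a finite \(R>R_0\) and an integer \(m\ge1\) with \(|p^m|R<\rho\). For \(n\ge m\) write \(M^{(n)}=M^{(n)}(X_{<R})\).

Fix \(a_0\in\Zpx\) and put \(B=a_0+p^m\mathbb{Z}_p\). For \(a\in B\) we have \(\tau_a=\tau_{a_0}\) on \(L_m\). Since \(M=M^{(m)}\otimes L\), all the spaces \(M_a\) with \(a\in B\) are identified with
\[
H=\HDR^i(X_{<R},\nabla_{a_0f}).
\]
Let \(h=0\), or \(h=p^n\) with \(n\) large. From \(\iota_a\) or from~\eqref{eq:kummer} we get an isomorphism \(\HDR^i(X_C\setminus Z,\nabla_{a,h})\cong M_a=H\). By~\eqref{eq:eaf} and~\eqref{eq:epsilon}, it is restriction followed by multiplication by \(\Psi_{a,h}(f)\), where
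\[
\Psi_{a,0}(t)=\mathrm{e}^{(a-a_0)t},\qquad
\Psi_{a,h}(t)=\varepsilon_h(t)^a\,\mathrm{e}^{(a-a_0)t}=(1-ht)^{-a/h}\,\mathrm{e}^{-a_0t}.
\]
These series belong to the Fr\'echet space \(\mathcal{A}\) of analytic functions on the disk \(|t|<R\).

In this way \(H\) receives an irregular Hodge filtration for each \(a\in B\). It also receives a classical Hodge filtration from \(Y_n\), for each integer \(a\in B\) with \(0<a<p^n\). The \emph{level} of a nonzero linear form \(\beta\) for a filtration is the largest \(w\) with \(\beta(F^w)\ne0\). It is the number \(t_H\) of the rank one quotient defined by \(\beta\).
\end{situation}

\begin{proposition}\label{prop:level}
Let \(\beta\) be a nonzero linear form on \(H\). There is a number \(w_B\) with the following properties.
\begin{enumerate}[wide]
\item For all but finitely many \(a\in B\), the level of \(\beta\) for the irregular Hodge filtration of \(\nabla_{af}\) is \(w_B\).
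\item Let \(h=p^n\) with \(n\) large. Let \(a\in B\) be an integer with \(0<a<h\) and \(\Delta(a,h)\ne0\). Then the level of \(\beta\) for the classical Hodge filtration is at most \(\lfloor w_B+a/h\rfloor\).
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a finite affine cover of \(\Xb\), and compute all hypercohomology with \v{C}ech complexes. The induced cover of \(X_{<R}\) consists of Stein spaces. So \(H\) is a cohomology group of a complex of Fr\'echet spaces. It is finite dimensional, so the coboundaries are closed by the open mapping theorem. Hence \(\beta\) is continuous on cocycles.

For \(\Psi\in\mathcal{A}\) and a cochain \(\omega=\sum_k(\lambda-a_0)^k\omega_k\) of \(\mathcal{R}^w\), put
\[
\langle\Psi,\omega\rangle=\sum_k\Psi^{(k)}(f)\,\omega_k .
\]
By the chain rule, \(\langle\Psi,\cdot\,\rangle\) intertwines \(\dd+\lambda\,\dd f\) with \(\nabla_{a_0f}\). Thus each \(i\)-cocycle \(\omega\) defines a continuous linear form
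\[
I_\omega\colon\mathcal{A}\to C,\qquad I_\omega(\Psi)=\beta(\langle\Psi,\omega\rangle).
\]
For \(h=0\) as well as for \(h=p^n\), we have
\[
(\partial_t+a_0)^k\Psi_{a,h}=a(a+h)\cdots(a+(k-1)h)\,(1-ht)^{-k}\,\Psi_{a,h}.
\]
Therefore \(\langle\Psi_{a,h},\omega\rangle=\Psi_{a,h}(f)\,\mathrm{ev}_{a,h}(\omega)\). With the identifications of Paragraph~\ref{sit:disk}, this reads
\begin{equation}\label{eq:key}
\beta(\mathrm{ev}_{a,h}(\omega))=I_\omega(\Psi_{a,h}).
\end{equation}

Let \(w_B\) be the largest \(w\) such that \(I_\omega\ne0\) for some \(i\)-cocycle \(\omega\) of \(\mathcal{R}^w\). It exists: \(w=0\) qualifies by Proposition~\ref{prop:surjective} and~\eqref{eq:key}, and \(w\mapsto\mathcal{R}^w\) is a left continuous step function that vanishes for \(w>d\). By the same proposition and~\eqref{eq:key}, the form \(\beta\) kills the image of \(\mathbb{H}^i(F^w_{a,h})\) whenever \(w>w_B\) and \(\Delta(a,h)\ne0\).

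For \(h=p^n\), Lemma~\ref{lem:kummer-hodge} now shows that \(\beta(F^q)=0\) whenever \(q-a/h>w_B\). This is~(2).

For \(h=0\), we find that the level is at most \(w_B\) for all but finitely many \(a\). Choose a cocycle \(\omega\) of \(\mathcal{R}^{w_B}\) with \(I_\omega\ne0\). Polynomials are dense in \(\mathcal{A}\), so the power series
\[
I_\omega(\Psi_{a,0})=\sum_{j\ge0}\frac{I_\omega(t^j)}{j!}\,(a-a_0)^j
\]
is nonzero. It converges for \(|a-a_0|\le|p^m|\), so it has finitely many zeros in \(B\). At all other points the level is at least \(w_B\), by~\eqref{eq:key}. This proves~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wa}]
Let \(n\) be large and \(h=p^n\). Let \(A_n\) be the set of integers prime to \(p\) between \(0\) and \(h\), and put \(e_n=\#A_n=[L_n:L_0]\). The polynomial \(\Delta(\,\cdot\,,h)\) is nonzero. So the number of \(a\in A_n\) with \(\Delta(a,h)=0\) is bounded independently of \(n\).

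Through~\eqref{eq:kummer} and \(1\otimes\operatorname{Tr}_{L_n/L_0}\), the module \(M^{(n)}\), viewed over \(L_0\), is the direct summand of \(\HHK^i(Y_n)\) on which \(\mu_{p^n}\) acts by faithful characters. The decomposition \(M^{(n)}\otimes_{L_0}C=\bigoplus_{a\in A_n}M_a\) is the eigenspace decomposition, so it respects the Hodge filtration of \(Y_n\). Restricting scalars from \(L_n\) to \(L_0\) multiplies \(t_N\) by \(e_n\). By~\ref{sit:facts}(c), every quotient \(Q\) of \(M^{(n)}\) over \(L_n\) thus satisfies
\begin{equation}\label{eq:classical}
t_N(Q)\le\frac1{e_n}\sum_{a\in A_n}t_H^{(n)}(Q_a),
\end{equation}
with equality for \(Q=M^{(n)}\). Here \(t_H^{(n)}\) refers to the classical filtration, whose jumps lie in \([0,d]\).

We let \(n\) tend to infinity. As \(a\) runs through a fixed residue class modulo \(p^m\) in \(A_n\), the numbers \(a/h\) become equidistributed in \([0,1]\). Moreover
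\begin{equation}\label{eq:average}
\int_0^1\lfloor w+\alpha\rfloor\,\dd\alpha=w .
\end{equation}

\emph{The whole module.} If \(\Delta(a,h)\ne0\), then Lemma~\ref{lem:kummer-hodge} and Proposition~\ref{prop:surjective} give
\[
t_H^{(n)}(M_a)=\sum_{q\ge1}\dim F^{q-a/h}\HDR^i(X,\nabla_f)=\sum_j\lfloor w_j+a/h\rfloor .
\]
By~\eqref{eq:average}, the equality in~\eqref{eq:classical} tends to \(t_N(M)=\sum_jw_j\). This is \(t_H(M_a)\) for every \(a\).

\emph{Quotients of rank one.} Let \(Q\) be a rank one quotient of \(M\). Take \(m\) so large that \(Q\) comes from a quotient of \(M^{(m)}\). For each residue class \(B\) modulo \(p^m\), the quotients \(Q_a\) with \(a\in B\) are then defined by a single linear form on \(H\). Let \(w_B\) be the number given by Proposition~\ref{prop:level}. By part~(2) of that proposition,
\[
t_N(Q)\le\frac1{e_n}\sum_B\ \sum_{a\in A_n\cap B}\lfloor w_B+a/h\rfloor+O(1/e_n).
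\]
In the limit the right side is the average of the \(w_B\). By part~(1), we have \(t_H(Q_a)=w_B\) for all but finitely many \(a\in B\). Hence
\begin{equation}\label{eq:quotient}
t_N(Q)\le\int_{\Zpx}t_H(Q_a)\,\dd a ,
\end{equation}
and the integrand agrees with a locally constant function outside a finite set.

\emph{The general case.} Let \(Q=M/M'\) have rank \(k\ge1\). By Theorem~\ref{thm:HK}(1), the module \(M^{\otimes k}\) is a direct summand of \(\HHK^{ki}(X^k,f(x_1)+\dots+f(x_k))\). So \(\det Q\) is a rank one quotient of the latter. By~\ref{sit:irregular}(b), the irregular Hodge filtration of \(X^k\) induces on \((\det Q)_a\) the single jump \(t_H(Q_a)\). The previous step, applied to \(X^k\), gives~\eqref{eq:quotient} for \(Q\), with the same property of the integrand. Since \(t_N\) and \(t_H\) are additive, the theorem follows from the equality for \(M\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NH}]
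Let \(M'\) be a submodule of rank \(k\). The jumps of \(M'_a\) are among the \(w_j\), counted with multiplicity. So \(t_H(M'_a)\ge w_1+\dots+w_k\) for all \(a\), and Theorem~\ref{thm:wa} gives \(t_N(M')\ge w_1+\dots+w_k\).

By the Dieudonn\'e--Manin theorem over \(L_m\), the module \(M\) has a slope decomposition. Since \(N\) lowers slopes, the part of slopes at most \(s\) is a submodule. So all vertices of the Newton polygon lie on or above the Hodge polygon, and (1) follows by convexity.

In (2), the theorem forces \(t_H(M'_a)=w_1+\dots+w_k\) for all but finitely many \(a\). For these \(a\) we get \(M'_a\cap F^{w_{k+1}}=0\), and the dimensions are complementary.

Part (3) follows from (1) for \(\pi f\). Indeed the slopes of a quotient are among the slopes of \(M\), and scaling \(f\) does not change the \(w_j\), by the argument of Paragraph~\ref{sit:irregular}.
\end{proof}

\section{Examples}\label{sec:examples}

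Let \(g\) be an element of the Galois group that acts on \(L\) as \(\sigma^m\), with \(m>0\). Then \(g^{-1}\varphi^m\) is a linear automorphism of \(\HHK^i(X,f)\). We say that \(\HHK^i(X,f)\) has the \emph{weight-monodromy property} if, on the \(j\)-th graded piece of the monodromy filtration of \(N\), its eigenvalues are Weil \(p^m\)-numbers of weight \(i+j\). This can be checked after a finite extension of \(K\).

\begin{proposition}\label{prop:purity}
Let \(s_1,\dots,s_r\) be homogeneous forms defining the smooth components of a strict normal crossings divisor in \(\mathbb{P}^d_K\), with \(d,r\ge1\). Put \(s_\infty=\prod s_j^{e_j}\) with \(e_j\ge1\). Let \(s_0\) be a form of the same degree, whose zero scheme on each intersection of these components is a smooth divisor or is empty. Let \(X=\{s_\infty\ne0\}\) and \(f=s_0/s_\infty\). Then \(\HHK^i(X,f)\) has the weight-monodromy property.
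\end{proposition}

There is no hypothesis modulo \(p\). For instance, the proposition applies to every nonconstant polynomial on \(\mathbb{A}^d_K\) whose leading form defines a smooth hypersurface over \(K\).

\begin{proof}
Let \(h=p^n\) and \(s=s_\infty-hs_0\). For large \(n\), the divisor \(s\,s_1\cdots s_r=0\) has strict normal crossings, and \(h\) divides no \(e_j\). Choose coordinates \(x_0,\dots,x_d\) so that adding the coordinate hyperplanes preserves normal crossings. Let \(\delta\) and \(\delta_j\) be the degrees of \(s\) and \(s_j\). The equations
\[
z_0^{h\delta}=s(v_0^h,\dots,v_d^h),\qquad z_j^{h\delta_j}=s_j(v_0^h,\dots,v_d^h)\quad(1\le j\le r)
\]
define a complete intersection \(\widetilde{Y}\subset\mathbb{P}^{d+r+1}\). After enlarging \(K\), it is an abelian cover of \(\mathbb{P}^d\) through \(x_k=v_k^h\). It is smooth, because locally it is obtained by extracting roots of coordinates and of units.

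The function \(y=z_0^{-\delta}\prod z_j^{e_j\delta_j}\) satisfies \(y^h(1-hf)=1\). The Galois group of the cover acts on it through a character \(\chi\) with image \(\mu_h\). The variety \(Y_n\) is the quotient of \(\widetilde{Y}^\circ=\{z_0\cdots z_r\ne0\}\) by \(\ker\chi\).

The character \(\chi\) is nontrivial on the inertia group of each divisor \(z_j=0\). By the residue sequences, \(\widetilde{Y}\) and \(\widetilde{Y}^\circ\) have the same \(\chi\)-part in de~Rham cohomology, hence in Hyodo--Kato cohomology. By Theorem~\ref{thm:HK}(2), the module \(\HHK^i(X,f)\) is thus a direct summand of \(\HHK^i(\widetilde{Y})\otimes L\). Binda, Kato and Vezzani~\cite{BKV} proved the weight-monodromy property for the Hyodo--Kato cohomology of smooth complete intersections, and it passes to direct summands.
\end{proof}

\begin{example}[A degenerate Kloosterman sum]
Let \(X=\mathbb{G}_{\mathrm m}\) and \(f=x+c/x\), with \(0<|c|<1\). Then \(M=\HHK^1(X,\pi f)\) has rank two, and the Hodge jumps are \(0\) and \(1\). The reduction of \(f\) is \(x\). So \(\Hrig^1(X_0,f^*\mathcal{L}_\pi)\) has rank one, with slope \(1\) and weight \(2\).

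This line is a quotient of \(M\), by Theorem~\ref{thm:HK}(3). Corollary~\ref{cor:NH} shows that the other slope of \(M\) is \(0\). Since the weight \(2\) occurs, Proposition~\ref{prop:purity} forces \(N\ne0\). Thus rigid cohomology is the cokernel of \(N\) in this example.
\end{example}

\section{A remark on \(\ell\)-adic cohomology}\label{sec:ladic}

The varieties \(Y_n\) also give an \(\ell\)-adic realization at all primes. Let \(\ell\ne p\), and let \(\psi\colon\mu_{p^\infty}\to\overline{\mathbb{Q}}_\ell^\times\) be an injective character.

\begin{proposition}
For large \(n\), the \(\psi\)-eigenspace of \(\mathrm{H}^i_{\text{\rm\'et}}(Y_{n,C},\overline{\mathbb{Q}}_\ell)\) is independent of \(n\) as a representation of \(\operatorname{Gal}(\overline{K}/K(\mu_{p^\infty}))\). It has the same dimension as \(\HDR^i(X,\nabla_f)\).
\end{proposition}

\begin{proof}
Fix \(r>R_0\) in \(|K^\times|\), and use the notation of the proof of Lemma~\ref{lem:acyclic}. The derivation \(\partial=-(x-h)\xi\) of \(A'\) has norm less than \(1\). It preserves the ideals of \(D\) and \(Z\), and \(\partial u=-hu\).

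Let \(G\) be the multiplicative group \(\{|\zeta-1|\le\rho\}\), on which \(|\log\zeta|\le\rho\). Then \(\exp(\log\zeta\cdot\partial)\) converges. It defines an action of \(G\) on \(\operatorname{Sp}A'\) that preserves \(D+Z\) and multiplies \(u\) by \(\zeta^{-h}\). The rule \(y\mapsto\zeta y\) lifts this action to the preimage of \(\operatorname{Sp}A'\) in \(Y_n^{\mathrm{an}}\). The subgroup \(\mu_p\subset G\) acts there by covering transformations. Since \(G\) is a disk, homotopy invariance shows that \(\mu_p\) acts trivially on the cohomology of this preimage with coefficients in \(\mathbb{Z}/\ell^k\).

Now apply Mayer--Vietoris and the comparison of algebraic with analytic \'etale cohomology~\cite{Hub}. The \(\psi\)-eigenspace is unchanged by restriction from \(Y_n\) to the locus \(|f|\le r\). By~\eqref{eq:epsilon}, this locus is the cover \(y^{p^n}=\exp(p^nf)\). Its \(\psi\)-eigenspace is independent of \(n\), as in Paragraph~\ref{sit:cover}. The dimension follows from Proposition~\ref{prop:restriction} and the comparison of \'etale with de~Rham cohomology for \(Y_n\).
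\end{proof}

\end{document}
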